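\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage[all]{xy}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{fact}[thm]{Fact}

\newcommand{\NBTP}{\mathrm{NBTP}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\NTP}{\mathrm{NTP}}
\newcommand{\NSOP}{\mathrm{NSOP}}
\newcommand{\ATP}{\mathrm{ATP}}
\newcommand{\NATP}{\mathrm{NATP}}
\newcommand{\CTP}{\mathrm{CTP}}
\newcommand{\NCTP}{\mathrm{NCTP}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\monster}{\mathbb{M}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}

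\def\Ind{\setbox0=\hbox{$x$}\kern\wd0\hbox to 0pt{\hss$\mid$\hss}\lower.9\ht0\hbox to 0pt{\hss$\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}

\title{An Independence Theorem for NATP Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an independence theorem for Kim-independence over models in every theory without the antichain tree property. It is a common generalization of the independence theorems over models for $\NSOP_1$ theories and for $\NTP_2$ theories. We use it to answer two questions of Kruckman and Ramsey. First, Kim-independence satisfies the chain condition in every $\NATP$ theory, and hence in every theory satisfying New Kim's Lemma. Second, a theory satisfies New Kim's Lemma if and only if it does not have the comb tree property.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

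\section{Introduction}

Much of the usefulness of forking in simple theories comes from the independence theorem of Kim and Pillay~\cite{KP}: two non-forking extensions of a type over a model, to independent sets of parameters, have a common non-forking extension. This theorem has been carried beyond simplicity in two directions. Kaplan and Ramsey~\cite{KaplanRamsey} proved that it holds verbatim in $\NSOP_1$ theories, once forking is replaced by Kim-forking. It cannot hold verbatim in $\NTP_2$ theories. In a dense linear order, for example, one non-forking extension may put $x$ above all the new elements of a cut, while another puts it below them. What survives is a statement about moving parameters. Ben Yaacov and Chernikov~\cite{BYC} proved that forking in $\NTP_2$ theories satisfies the \emph{chain condition}. They deduced that two formulas whose conjunction does not fork keep this property when the parameters of one of them are moved to a suitably independent position. Their amalgamation statement was later improved by Simon~\cite{Simon}.

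The two proofs have little in common. In an $\NSOP_1$ theory, every invariant Morley sequence witnesses Kim-dividing. This gives the chain condition almost at once, and the rest of the argument relies on symmetry. In an $\NTP_2$ theory, the chain condition comes from an analysis of indiscernible arrays, which relies on the absence of $\TP_2$. None of these tools is available in a theory with both $\SOP_1$ and $\TP_2$, even one as tame as the theory of parametrized dense linear orders.

Several classes containing both $\NSOP_1$ and $\NTP_2$ have been proposed as homes for a common theory of independence. Ahn and Kim~\cite{AK} introduced the antichain tree property ($\ATP$), and Mutchnik~\cite{Mutchnik} introduced what is now called the comb tree property ($\CTP$). Kruckman and Ramsey~\cite{NKL} started from the semantic side. They formulated \emph{New Kim's Lemma}, which generalizes the Kim's Lemmas of both classes, and they derived it from the absence of a third configuration, the bizarre tree property. Hanson~\cite{Hanson} characterized $\NCTP$ by a Kim's Lemma for bi-invariant types, and deduced that New Kim's Lemma implies $\NCTP$. So
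\[
\NBTP\implies\text{New Kim's Lemma}\implies\NCTP\implies\NATP.
\]
There are now further variants of Kim's Lemma for these classes~\cite{KimLee,Hanson2} and many preservation theorems~\cite{AKLL,AKMekler,Chini,JKim}. To our knowledge, however, no amalgamation theorem for Kim-independence has been available in any of them. Kruckman and Ramsey proposed the chain condition as a first step, and asked whether it follows from New Kim's Lemma~\cite[Question 6.8]{NKL}. They also asked whether New Kim's Lemma is equivalent to one of the three syntactic properties above~\cite[Question 6.1]{NKL}.

We prove an independence theorem in the largest of these classes, and both answers follow from it.

\begin{mainthm}[Independence theorem]\label{thm:A}
Suppose $T$ is $\NATP$ and $M\models T$. Suppose that $a\ind^K_M bc$, that $b'\equiv_M b$ and $c'\equiv_M c$, and that $b'\ind^K_M c'$. Then there is $a'$ such that
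\[
a'b'\equiv_M ab,\qquad a'c'\equiv_M ac,\qquad\text{and}\qquad a'\ind^K_M b'c'.
\]
\end{mainthm}

In words, if two types can be amalgamated independently for \emph{some} relative position of their parameters, then they can be so amalgamated for \emph{every} Kim-independent position. In an $\NTP_2$ theory, Kim-forking and forking agree over models~\cite{CK}, and Theorem~\ref{thm:A} contains the theorem of Ben Yaacov and Chernikov over models. In an $\NSOP_1$ theory, the ``weak independence theorem'' of~\cite{KaplanRamsey} supplies one good position as soon as the two types do not Kim-fork and agree over $M$. Theorem~\ref{thm:A} then gives the independence theorem of Kaplan and Ramsey.

\begin{mainthm}[Chain condition]\label{thm:B}
Suppose $T$ is $\NATP$, $M\models T$, and $a\ind^K_M b$. Let $I=(b_i)_{i<\omega}$ be an $M$-indiscernible sequence in $\tp(b/M)$ with $b_i\ind^K_M b_{<i}$ for all $i$, for example a Morley sequence for a global $M$-invariant type. Then there is $a'$ such that $a'b_i\equiv_M ab$ for all $i$, the sequence $I$ is $Ma'$-indiscernible, and $a'\ind^K_M I$.
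\end{mainthm}

\begin{mainthm}\label{thm:C}
$T$ satisfies New Kim's Lemma if and only if $T$ is $\NCTP$.
\end{mainthm}

The picture is now as follows.
\[
\xymatrix@C=1.8em@R=1.2em{
\NTP_2\ar[dr] & & \text{New Kim's Lemma}\ar@{<->}[d] & & \\
& \NBTP\ar[r] & \NCTP\ar[r] & \NATP\ar[r] & \txt{independence\\theorem}\ar[d]\\
\NSOP_1\ar[ur] & & & & \text{chain condition}
}
\]

The proof of Theorem~\ref{thm:A} has two halves. In Section~\ref{sec:ramsey}, we prove a Kim's Lemma for $\NATP$ theories in which Morley sequences are replaced by families of finite sets with a Ramsey property. It implies that Kim-forking along an indiscernible sequence is always witnessed by finitely many mutually indiscernible copies of that sequence. In Section~\ref{sec:amalgamation}, we show that a formula which does not Kim-fork is consistent along any finite family of mutually indiscernible coheir sequences. The essential step there is a change of variables: we obtain $\ATP$ for a formula whose object variable ranges over the \emph{parameters} of the original formula. Theorems~\ref{thm:A} and~\ref{thm:B} follow by playing the two halves against each other. In Section~\ref{sec:syntax}, we prove Theorem~\ref{thm:C}. Section~\ref{sec:examples} shows that Theorems~\ref{thm:A} and~\ref{thm:B} can fail outside of $\NATP$, and Section~\ref{sec:questions} collects some questions.

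Several ingredients have precedents in the literature.
\begin{itemize}
\item The role of mutually indiscernible sequences is modelled on array-dividing in~\cite{BYC}. Lemma~\ref{lem:weak} is the familiar passage from a chain condition to a weak independence theorem, as in~\cite{BYC,KaplanRamsey}.
\item In Lemma~\ref{lem:trees} we attach a separate subtree to each candidate for the root. This device is used in the proof in~\cite{NKL} that Kim-forking formulas quasi-divide, which is based on an idea of Hanson.
\item Antichain trees are built out of coheirs by Kim and Lee~\cite{KimLee}, who prove that Kim-dividing is witnessed by coheir sequences in $\NATP$ theories.
\item The tree in Section~\ref{sec:syntax} is the one which Hanson builds from a bi-invariant type in~\cite[Proposition 1.7]{Hanson}. What is new is that Theorem~\ref{thm:A} lets us build it from a Kim-strict type.
\end{itemize}

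\section{Preliminaries}\label{sec:preliminaries}

We work in a monster model $\monster$ of a complete theory $T$, and $M$ always denotes a small model. A \emph{conjugate} of a tuple or a set is its image under an element of $\Aut(\monster/M)$. Formulas may contain parameters from $M$ which we do not display. Sequences are indexed by $\omega$ unless we say otherwise. For a sequence $I$, we write $\varphi(x;I)$ for the set $\{\varphi(x;b):b\in I\}$.

We will often use the following consequence of Ramsey's theorem and compactness. Given sequences $I_0,\dots,I_{l-1}$ and a set $B$, we can \emph{extract} sequences $I'_0,\dots,I'_{l-1}$ which are mutually indiscernible over $B$ and have the following property. If a formula over $B$ holds for every choice of increasing tuples from the $I_j$, then it holds for every choice of increasing tuples from the $I_j'$. In particular, if the $I_j$ were already mutually indiscernible over $B_0\subseteq B$, then extraction does not change their joint type over $B_0$.

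\subsection{Tree properties}

We write $\trianglelefteq$ for the tree order on $2^{<\omega}$ and $\vartriangleleft$ for its strict version. A node $\nu$ is \emph{to the left of} $\eta$ if the two are incomparable and $\nu$ is lexicographically smaller. A \emph{right-comb} is an antichain $X$ with the following property: for every $\eta$, if some element of $X$ extends $\eta^\frown\langle1\rangle$, then at most one element of $X$ extends $\eta^\frown\langle0\rangle$.

\begin{defn}[\cite{AK,AKL,Mutchnik,Hanson}]
Let $k\geq 2$. A formula $\varphi(x;y)$ has $k$-$\ATP$ if there are tuples $(a_\eta)_{\eta\in2^{<\omega}}$ such that:
\begin{enumerate}
\item for every antichain $X$, the set $\{\varphi(x;a_\eta):\eta\in X\}$ is consistent;
\item for every chain $Y$ of size $k$, the set $\{\varphi(x;a_\eta):\eta\in Y\}$ is inconsistent.
\end{enumerate}
It has $k$-$\CTP$ if the same holds with (1) required only for right-combs. The theory $T$ is $\NATP$ if no formula has $2$-$\ATP$, and it is $\NCTP$ if no formula has $k$-$\CTP$ for any $k$.
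\end{defn}

Clearly $\NCTP$ implies $\NATP$. Ahn, Kim, and Lee proved that if some formula has $k$-$\ATP$, then some formula has $2$-$\ATP$~\cite[Lemma 3.20]{AKL}. Fixed parameters can be appended to every node of a tree, so compactness gives their result the following form.

\begin{fact}\label{fact:height}
Suppose $T$ is $\NATP$. For every formula $\varphi(x;y)$, with parameters from anywhere, and every $k\geq2$, there is $h<\omega$ such that no family $(a_\eta)_{\eta\in2^{<h}}$ satisfies (1) and (2).
\end{fact}

\subsection{Kim-forking}

A \emph{coheir} is a global type finitely satisfiable in $M$. Every type over $M$ extends to a coheir, and coheirs are $M$-invariant. A \emph{Morley sequence} over $B\supseteq M$ for a global $M$-invariant type $q$ is a sequence $(b_i)$ with $b_i\models q|_{Bb_{<i}}$. If no base is mentioned, it is $M$. A \emph{coheir sequence} is a Morley sequence for a coheir. We write $p\otimes q$ for the global type whose restriction to $B$ is realized by $(b,c)$ when $c\models q|_B$ and $b\models p|_{Bc}$. We write $p^{(k)}$ for the global type of a Morley sequence for $p$ of length $k\leq\omega$. If $p$ and $q$ are coheirs, so are $p\otimes q$ and $p^{(k)}$.

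\begin{defn}[\cite{KaplanRamsey}]
A formula $\varphi(x;b)$ \emph{Kim-divides} over $M$ if $\varphi(x;I)$ is inconsistent for a Morley sequence $I$ for some global $M$-invariant type extending $\tp(b/M)$. A formula or partial type \emph{Kim-forks} over $M$ if it implies a finite disjunction of formulas which Kim-divide over $M$. We write $a\ind^K_M b$ if $\tp(a/Mb)$ does not Kim-fork over $M$.
\end{defn}

Kim-dividing and Kim-forking will always be over $M$. The following facts are standard, and they hold in every theory.

\begin{fact}\label{fact:basic}\leavevmode
\begin{enumerate}
\item (Extension) A partial type which does not Kim-fork extends to a global type which does not Kim-fork.
\item (Left extension) If $p(y)$ is a coheir and $r(y,z)\in S(M)$ extends $p|_M$, then some coheir extends $p(y)\cup r(y,z)$. The tuples $y$ and $z$ may be infinite.
\item If $q$ is a global $M$-invariant type and $b\models q|_{Mc}$, then $b\ind^K_M c$.
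\item If $c\ind^K_M b$, then $b$ is the first term of an $Mc$-indiscernible coheir sequence.
\end{enumerate}
\end{fact}

Indeed, (1) holds because the Kim-forking formulas form an ideal, (2) is proved by lifting an ultrafilter on $M^y$ to $M^{yz}$, and (3) holds because invariant types do not fork. For (4), realize the conjugates of $\tp(c/Mb)$ along a coheir sequence, extract, and apply an automorphism.

\begin{defn}[\cite{NKL}]
A global $M$-invariant type $p$ is \emph{Kim-strict} if $B\ind^K_M b$ whenever $b\models p|_{MB}$. The theory $T$ satisfies \emph{New Kim's Lemma} if the following holds for every model $M$. Whenever $\varphi(x;b)$ Kim-divides over $M$ and $I$ is a Morley sequence for a Kim-strict $M$-invariant extension of $\tp(b/M)$, the set $\varphi(x;I)$ is inconsistent.
\end{defn}

\begin{fact}[{\cite[Corollary 1.9]{Hanson}}]\label{fact:hanson}
If $T$ satisfies New Kim's Lemma, then $T$ is $\NCTP$.
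\end{fact}

\section{A Kim's Lemma for Ramsey families}\label{sec:ramsey}

Suppose $\theta(x;d)$ Kim-forks, where $d$ is a finite piece of an indiscernible sequence. We would like to witness this by copies of the sequence which are mutually indiscernible. There are two obstacles. The disjuncts witnessing Kim-forking may divide along unrelated invariant types. Also, an invariant type which singles out $d$ need not treat the other pieces of the sequence in the same way. We get around both by asking for inconsistency along all transversals of finitely many finite sets.

\begin{defn}
Let $d$ be a finite tuple. A \emph{Ramsey family} for $d$ is an $\Aut(\monster/M)$-invariant family $\W$ of nonempty finite sets of conjugates of $d$ with the following property. For every $r<\omega$ there is a finite set $U$ of conjugates of $d$ such that, for every $r$-coloring of $U$, some monochromatic subset of $U$ belongs to $\W$.

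Sets $W_0,\dots,W_{m-1}$ of conjugates of $d$ \emph{refute} $\theta(x;y)$ if $\{\theta(x;w_s):s<m\}$ is inconsistent for every choice of $w_s\in W_s$.
\end{defn}

For the next lemma, fix a Ramsey family $\W$ for $d$, a subtuple $e$ of $d$, and a global $M$-invariant type $q\supseteq\tp(e/M)$. For a conjugate $w$ of $d$, write $e(w)$ for the subtuple of $w$ corresponding to $e$. If $V$ is a set of conjugates of $d$, an \emph{$n$-tree in $V$} is a family $(W_\eta,w_\eta)_{\eta\in2^{<n}}$ such that, for all $\eta$:
\begin{itemize}
\item $W_\eta\in\W$ and $w_\eta\in W_\eta\subseteq V$;
\item $e(w_\eta)$ realizes the restriction of $q$ to $M\cup\{w_\nu:\eta\vartriangleleft\nu\}$.
\end{itemize}
Let $\chi$ be a coloring of the finite sequences from $V$. The tree is \emph{homogeneous} for $\chi$ if $\chi$ is constant on $\prod_{\eta\in X}W_\eta$ for every antichain $X$, listed from left to right.

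\begin{lem}\label{lem:trees}
For all $n,r<\omega$ there is a finite set $V$ of conjugates of $d$ such that every $r$-coloring of the finite sequences from $V$ admits a homogeneous $n$-tree in $V$.
\end{lem}

\begin{proof}
We use induction on $n$, for all $r$ at once. The case $n=0$ is vacuous. Assume the statement for $n$, and fix $r$.

Let $A$ be the set of antichains of $2^{<n}$, including the empty one. Choose $V_1$ as in the lemma for $n$ and $r^{|A|}$ colors. Let $S$ be the set of sequences from $V_1$ of length at most $2^n$, including the empty one. Choose $V_0$ as in the lemma for $n$ and $r^{|S|}$ colors. Let $U$ witness the Ramsey property of $\W$ for $r$ colors. For each $u\in U$, choose $f_u\in\Aut(\monster/M)$ such that $e(u)$ realizes $q$ over $M\cup f_u(V_0\cup V_1)$. Set
\[
V=U\cup\bigcup_{u\in U}f_u(V_0\cup V_1).
\]

Now let $\chi$ be an $r$-coloring of the finite sequences from $V$. Choose $W_{\langle\rangle}\in\W$ contained in $U$ on whose elements $\chi$ is constant, and choose any $w_{\langle\rangle}\in W_{\langle\rangle}$. Since $\W$ and $q$ are invariant, conjugates of $V_0$ and $V_1$ have the same properties as $V_0$ and $V_1$. So after renaming we may assume that $f_{w_{\langle\rangle}}$ is the identity.

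First choose an $n$-tree $(W^0_\eta,w^0_\eta)$ in $V_0$ which is homogeneous for the coloring $\bar u\mapsto(\chi(\bar u\bar v))_{\bar v\in S}$. Write $\bar w^0_X=(w^0_\eta)_{\eta\in X}$ for $X\in A$. Then choose an $n$-tree $(W^1_\eta,w^1_\eta)$ in $V_1$ which is homogeneous for the coloring $\bar v\mapsto(\chi(\bar w^0_X\bar v))_{X\in A}$, and define $\bar w^1_X$ in the same way. Placing these trees above $\langle0\rangle$ and $\langle1\rangle$, we obtain an $(n+1)$-tree in $V$.

Any antichain other than $\{\langle\rangle\}$ is made of an antichain $X_0$ of the first tree followed by an antichain $X_1$ of the second. For $\bar u\in\prod_{\eta\in X_0}W^0_\eta$ and $\bar v\in\prod_{\eta\in X_1}W^1_\eta$, we have
\[
\chi(\bar u\bar v)=\chi(\bar w^0_{X_0}\bar v)=\chi(\bar w^0_{X_0}\bar w^1_{X_1}).
\]
So the tree is homogeneous.
\end{proof}

\begin{lem}\label{lem:onestep}
Suppose $T$ is $\NATP$, $e$ is a subtuple of $d$, and $\psi(x;e)$ Kim-divides. Regard $\psi$ as a formula in the variables for $d$. Then there is $m<\omega$ such that, for every Ramsey family $\W$ for $d$, the family
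\[
\W'=\{W_0\cup\dots\cup W_{m-1}: W_0,\dots,W_{m-1}\in\W\text{ refute }\psi\}
\]
is again a Ramsey family for $d$.
\end{lem}

\begin{proof}
Choose an $M$-invariant $q\supseteq\tp(e/M)$ and $k\geq2$ such that $\psi$ is $k$-inconsistent along Morley sequences for $q$. Let $h$ be given by Fact~\ref{fact:height} for $\psi$ and $k$, and let $m=2^h$. The family $\W'$ is clearly invariant.

Fix $r$, and let $V$ be given by Lemma~\ref{lem:trees} for $n=rh$ and $2r$ colors. Suppose we are given an $r$-coloring of $V$. Color a nonempty sequence $(u_0,\dots,u_t)$ from $V$ by the color of $u_0$, together with a bit recording whether $\{\psi(x;u_i):i\leq t\}$ is consistent. Let $(W_\eta,w_\eta)_{\eta\in2^{<rh}}$ be a homogeneous tree. In particular, each $W_\eta$ is monochromatic, and we give $\eta$ the color of $W_\eta$.

Any $r$-coloring of $2^{<rh}$ admits a monochromatic copy of $2^{<h}$, embedded so as to preserve $\vartriangleleft$ and incomparability. (By induction on $h_0+\dots+h_{r-1}$, a tree with that many levels contains, for some $i$, a copy of $2^{<h_i}$ in color $i$. For the inductive step, look at the color of the root.) Fix such a copy. Along any chain, the tuples $e(w_\eta)$, read from the top down, begin a Morley sequence for $q$. So $\psi$ is $k$-inconsistent along chains.

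By the choice of $h$, our copy contains an antichain $X$ for which $\{\psi(x;w_\eta):\eta\in X\}$ is inconsistent. By homogeneity, the sets $(W_\eta)_{\eta\in X}$ refute $\psi$. There are at most $m$ of them, and repeating some of them does no harm. Hence $\bigcup_{\eta\in X}W_\eta$ is a monochromatic subset of $V$ which belongs to $\W'$.
\end{proof}

\begin{thm}\label{thm:ramsey}
Suppose $T$ is $\NATP$ and $\theta(x;d)$ Kim-forks. Then there is $m<\omega$ such that every Ramsey family for $d$ has members $W_0,\dots,W_{m-1}$ which refute $\theta$.
\end{thm}

\begin{proof}
Suppose $\theta(x;d)\models\bigvee_{j<n}\psi_j(x;e_j)$, where each $\psi_j(x;e_j)$ Kim-divides. Let $d^+=(d,e_0,\dots,e_{n-1})$, and let $m_j$ be given by Lemma~\ref{lem:onestep} for $\psi_j$ and $d^+$. We claim that $m=m_0\cdots m_{n-1}$ works.

Let $\W$ be a Ramsey family for $d$. Let $\W_0$ consist of the finite sets of conjugates of $d^+$ whose projection to the first component belongs to $\W$. This is a Ramsey family for $d^+$, since we can lift each element of a witnessing set $U$ to a conjugate of $d^+$. For $j<n$, let $\W_{j+1}$ be the Ramsey family obtained from $\W_j$ by applying Lemma~\ref{lem:onestep} to $\psi_j$.

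Say that a tuple $a$ \emph{avoids $\psi_i$ on $Z$} if $\neg\psi_i(a;w)$ holds for all $w\in Z$. We claim that each $Z\in\W_j$ is a union of $m_0\cdots m_{j-1}$ members of $\W_0$ with the following property: every tuple $a$ avoids all of $\psi_0,\dots,\psi_{j-1}$ on at least one of them. This is trivial for $j=0$. A member of $\W_{j+1}$ is a union of $m_j$ members of $\W_j$ which refute $\psi_j$. So any given $a$ avoids $\psi_j$ on one of them, and the inductive hypothesis applies to that one.

Now take any $Z\in\W_n$, and write it as a union of $m$ members of $\W_0$ as in the claim. Every tuple $a$ avoids $\theta$ on the projection of one of them. So these projections are members of $\W$ which refute $\theta$.
\end{proof}

\begin{cor}\label{cor:witness}
Suppose $T$ is $\NATP$, the sequences $I_0,\dots,I_{l-1}$ are mutually indiscernible over $M$, and $\bigcup_{j<l}\varphi_j(x;I_j)$ Kim-forks. Then there are $m<\omega$ and sequences $I_{s,j}\equiv_M I_j$, for $s<m$ and $j<l$, such that the $I_{s,j}$ are mutually indiscernible over $M$ and $\bigcup_{s,j}\varphi_j(x;I_{s,j})$ is inconsistent.
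\end{cor}

\begin{proof}
Choose $k$ such that the conjunction $\theta(x;d)$ of the instances given by the first $k$ terms of each $I_j$ Kim-forks. Let $m$ be given by Theorem~\ref{thm:ramsey}.

Fix $n\geq k$, and let $\bar I|_n$ consist of the first $n$ terms of each $I_j$. To each conjugate of $\bar I|_n$, associate the set of tuples obtained by choosing an increasing $k$-tuple from each of its $l$ sequences. By mutual indiscernibility and the product Ramsey theorem, these sets form a Ramsey family for $d$. So $m$ of them refute $\theta$.

Since $m$ does not depend on $n$, compactness gives $m$ conjugates of $(I_j)_{j<l}$ whose associated sets refute $\theta$. Extracting $ml$ mutually indiscernible sequences over $M$ preserves the inconsistency and the type of each sequence over $M$.
\end{proof}

\section{Amalgamation}\label{sec:amalgamation}

\subsection{A source of antichain trees}

We will use the following lemma twice. Note that the types in it are not assumed to be invariant.

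\begin{lem}\label{lem:postorder}
Let $\alpha(x;y)$ and $\beta(x;z)$ be formulas over a set $C$, and let $\lambda(y)$ and $\mu(z)$ be global types. Suppose that the following hold for all $n<\omega$.
\begin{enumerate}[\upshape(a)]
\item If $c_i\models\mu|_{Cb_{<i}c_{<i}}$ and $b_i\models\lambda|_{Cb_{<i}c_{\leq i}}$ for all $i<n$, then the set $\{\alpha(x;b_i)\wedge\beta(x;c_i):i<n\}$ is consistent.
\item If $E\supseteq C$ and $b_i\models\lambda|_{Eb_{<i}}$ for all $i<n$, then there is $c\models\mu|_E$ such that $\alpha(x;b_i)\wedge\beta(x;c)$ is inconsistent for each $i<n$.
\end{enumerate}
Then $T$ is not $\NATP$.
\end{lem}

\begin{proof}
Fix $h$. Order $2^{<h}$ linearly by letting $\nu$ precede $\eta$ if either $\eta\vartriangleleft\nu$ or $\nu$ is to the left of $\eta$. We choose $c_\eta$ and then $b_\eta$ by recursion along this order. Each $b_\eta$ will realize $\lambda$ over $C$, $c_\eta$, and all the tuples chosen at earlier nodes.

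To choose $c_\eta$, let $E$ consist of $C$ and the tuples $b_\nu$ and $c_\nu$ for $\nu$ to the left of $\eta$. Every node to the left of $\eta$ precedes every node above $\eta$. So the tuples $b_\nu$ with $\eta\vartriangleleft\nu$, listed in the order in which they were chosen, satisfy the hypothesis of (b) over $E$. Let $c_\eta\models\mu|_E$ be given by (b).

Consider the formulas $\alpha(x;b_\eta)\wedge\beta(x;c_\eta)$. If $\eta\vartriangleleft\nu$, then $\alpha(x;b_\nu)\wedge\beta(x;c_\eta)$ is inconsistent by construction. Any antichain, listed from left to right, satisfies the hypothesis of (a), so its formulas are consistent. Since $h$ was arbitrary, the conclusion of Fact~\ref{fact:height} fails.
\end{proof}

\subsection{Accepting types}

Until the chain condition is proved, we do not know that a global type which does not Kim-fork is compatible with generic conjugates of its own formulas. So we begin with types which are compatible with a given formula by design.

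\begin{defn}
Let $\varphi(x;y)$ be a formula and $p(y)$ a coheir. A global type $\sigma(x)$ \emph{accepts} $(\varphi,p)$ if, whenever $\psi(x;c)\in\sigma$ and $b\models p|_{Mc}$, the formula $\psi(x;c)\wedge\varphi(x;b)$ does not Kim-fork.
\end{defn}

\begin{lem}\label{lem:exists}
If $\varphi(x;b)$ does not Kim-fork and $p\supseteq\tp(b/M)$ is a coheir, then some global type accepts $(\varphi,p)$.
\end{lem}

\begin{proof}
Call $\psi(x;c)$ \emph{bad} if $\psi(x;c)\wedge\varphi(x;b')$ Kim-forks for some, equivalently every, $b'\models p|_{Mc}$. By realizing $p$ over the parameters of several formulas at once, we see that a finite disjunction of bad formulas is bad. A valid formula is not bad, since $\varphi(x;b)$ does not Kim-fork. So the negations of the bad formulas are consistent, and any completion accepts $(\varphi,p)$.
\end{proof}

\begin{prop}\label{prop:one}
Suppose $T$ is $\NATP$ and $\sigma$ accepts $(\varphi,p)$. Let $I$ be a Morley sequence for $p$ over $M$ which is indiscernible over $B\supseteq M$. Then $\sigma|_B\cup\varphi(x;I)$ is consistent.
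\end{prop}

The point is that $I$ need not be a Morley sequence over $B$.

\begin{proof}
Write $I=(b_t)_{t<\omega}$, and suppose that $\psi(x;c)\wedge\bigwedge_{t<k}\varphi(x;b_t)$ is inconsistent for some $\psi(x;c)\in\sigma|_B$ and $k\geq1$. By left extension, there is a coheir $Q(z,\bar y)$ extending $\tp(cI/M)\cup p^{(\omega)}(\bar y)$. Let $q$ be its restriction to $z$. We check the hypotheses of Lemma~\ref{lem:postorder} for
\[
C=M,\qquad \alpha=\bigwedge_{t<k}\varphi(x;y_t),\qquad \beta=\psi(x;z),\qquad \lambda=p^{(k)},\qquad \mu=q.
\]

For (a), let $(b'_t,c'_t)_{t<\omega}$ be a Morley sequence for $p\otimes q$. Then $c'_0\equiv_M c$ and $b'_0\models p|_{Mc'_0}$. Since $\sigma$ accepts $(\varphi,p)$, the formula $\psi(x;c'_0)\wedge\varphi(x;b'_0)$ does not Kim-divide. So $\{\psi(x;c'_t)\wedge\varphi(x;b'_t):t<\omega\}$ is consistent. The sequence
\[
c'_0,\ (b'_0,\dots,b'_{k-1}),\ c'_k,\ (b'_k,\dots,b'_{2k-1}),\ \dots
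\]
satisfies the hypothesis of (a). Since $p$ and $q$ are invariant, any two sequences of the same length satisfying that hypothesis have the same type over $M$. This proves (a).

For (b), suppose $\bar b_i\models p^{(k)}|_{E\bar b_{<i}}$ for $i<n$. The concatenation of the $\bar b_i$ begins a Morley sequence for $p$ over $E$. Let $(c',I')\models Q|_E$. Then $I'$ is also a Morley sequence for $p$ over $E$, so after applying an automorphism over $E$ we may assume that $I'$ begins with this concatenation. Now $c'\models q|_E$ and $c'I'\equiv_M cI$. Since $I$ is $Mc$-indiscernible, $c'\bar b_i\equiv_M cb_0\dots b_{k-1}$ for each $i<n$. So $\alpha(x;\bar b_i)\wedge\beta(x;c')$ is inconsistent.

Lemma~\ref{lem:postorder} now contradicts $\NATP$.
\end{proof}

Next we pass from one sequence to several. This is where the variables change roles. The realizations of $\sigma$ become the parameters of an antichain tree, and the sequences supply the solutions.

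\begin{prop}\label{prop:many}
Suppose $T$ is $\NATP$ and $\sigma$ accepts $(\varphi_j,p_j)$ for each $j<l$. For each $j$, let $I_j$ be a Morley sequence for $p_j$ over $M$, and suppose that $I_0,\dots,I_{l-1}$ are mutually indiscernible over $B\supseteq M$. Then $\sigma|_B\cup\bigcup_{j<l}\varphi_j(x;I_j)$ is consistent.
\end{prop}

\begin{proof}
We use induction on $l$, for all $B$ and all such sequences at once. The case $l=1$ is Proposition~\ref{prop:one}. Assume the statement for $l$, and consider $\bar I=(I_j)_{j<l}$ together with one more sequence $J=I_l$.

Suppose the conclusion fails. Then there are $\delta(x)\in\sigma|_B$ and $k\geq1$ such that
\[
\delta(x)\wedge\Phi(x;u(\bar I))\wedge\Psi(x;v)
\]
is inconsistent. Here $u(\bar I)$ lists the first $k$ terms of each $I_j$ with $j<l$, the tuple $v$ lists the first $k$ terms of $J$, and $\Phi$ and $\Psi$ are the corresponding conjunctions of instances of the $\varphi_j$ for $j<l$ and of $\varphi_l$. Define a formula over $B$ by
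\[
\rho(y,z):=\neg\exists x\,\bigl(\delta(x)\wedge\Phi(x;y)\wedge\Psi(x;z)\bigr).
\]
By mutual indiscernibility, $\rho(u(\bar I),v')$ holds for every increasing $k$-tuple $v'$ from $J$.

Let $C=BJ$, and let $\tau$ be the global average type of $J$ with respect to a nonprincipal ultrafilter on $\omega$. For $E\supseteq C$, call $J'=(c_i)_{i<\omega}$ a \emph{$\tau$-sequence over $E$} if $c_i\models\tau|_{Ec_{>i}}$ for all $i$. Such sequences exist, they are indiscernible over $E$, and they all have the same type over $E$. Moreover $J'\equiv_B J$, so $J'$ is a Morley sequence for $p_l$ over $M$. Let $\mu(z)$ be the global type whose restriction to each $E\supseteq C$ is the type of $(c_0,\dots,c_{k-1})$. It is finitely satisfiable in the set of increasing $k$-tuples from $J$. Hence $\mu$ is $C$-invariant, and
\begin{equation}\label{eq:star}
\text{if }\bar I'\equiv_C\bar I\text{ and }v'\models\mu|_{C\bar I'},\text{ then }\rho(u(\bar I'),v')\text{ holds.}\tag{$*$}
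\end{equation}

We will apply Lemma~\ref{lem:postorder} with $y$ as the object variable, taking
\[
\alpha(y;x)=\Phi(x;y),\qquad\beta(y;z)=\rho(y,z),\qquad\lambda=\sigma,
\]
and $C$ and $\mu$ as above. It remains to check (a) and (b).

\medskip

For (b), suppose $E\supseteq C$ and $a_i\models\sigma|_{Ea_{<i}}$ for $i<n$. By induction on $i\leq n$, we find a $\tau$-sequence $J'$ over $E$ such that:
\begin{itemize}
\item $J'$ is indiscernible over $Ea_{<i}$;
\item $a_t\models\varphi_l(x;J')$ for all $t<i$.
\end{itemize}
For $i=0$, any $\tau$-sequence over $E$ will do. Given $J'$ for $i<n$, Proposition~\ref{prop:one} says that $\sigma|_{Ea_{<i}}\cup\varphi_l(x;J')$ has a realization. After moving $J'$ by an automorphism over $Ea_{<i}$, we may assume that $a_i$ is one. Now extract from $J'$ a sequence indiscernible over $Ea_{\leq i}$. This does not change its type over $Ea_{<i}$, and $a_i$ still satisfies $\varphi_l$ along it.

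At the end, let $v'$ list the first $k$ terms of $J'$. Then $v'\models\mu|_E$, and each $a_i$ satisfies $\delta(x)\wedge\Psi(x;v')$. By the definition of $\rho$, the formula $\Phi(a_i;y)\wedge\rho(y,v')$ is inconsistent for each $i<n$.

\medskip

For (a), write $E_i=Ca_{<i}v_{<i}$, and suppose that $v_i\models\mu|_{E_i}$ and $a_i\models\sigma|_{E_iv_i}$ for $i<n$. By induction on $i\leq n$, we find $\bar I'\equiv_C\bar I$ such that:
\begin{itemize}
\item the sequences in $\bar I'$ are mutually indiscernible over $E_i$;
\item for all $t<i$, we have $a_t\models\bigcup_{j<l}\varphi_j(x;I'_j)$ and $\models\rho(u(\bar I'),v_t)$.
\end{itemize}
For $i=0$, take $\bar I'=\bar I$. Suppose we have $\bar I'$ for $i<n$. Since $\mu$ is $C$-invariant, after moving $\bar I'$ by an automorphism over $E_i$ we may assume that $v_i\models\mu|_{E_i\bar I'}$. Then $\rho(u(\bar I'),v_i)$ holds by~\eqref{eq:star}. By invariance again, the sequences in $\bar I'$ are mutually indiscernible over $E_iv_i$.

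The proposition for $l$ sequences now says that $\sigma|_{E_iv_i}\cup\bigcup_{j<l}\varphi_j(x;I'_j)$ has a realization. After moving $\bar I'$ by an automorphism over $E_iv_i$, we may assume that $a_i$ is one. Finally, extract sequences which are mutually indiscernible over $E_{i+1}$. This does not change the type of $\bar I'$ over $E_iv_i$, and $a_i$ still satisfies $\varphi_j$ along $I_j'$ for each $j<l$.

At the end, $u(\bar I')$ realizes $\{\Phi(a_i;y)\wedge\rho(y,v_i):i<n\}$. This proves (a), and Lemma~\ref{lem:postorder} contradicts $\NATP$.
\end{proof}

Combining this with Section~\ref{sec:ramsey}, we find that in an $\NATP$ theory \emph{every} coheir detects Kim-forking, provided that we may use several of its Morley sequences at once.

\begin{thm}\label{thm:arrays}
Suppose $T$ is $\NATP$ and $p\supseteq\tp(b/M)$ is a coheir. The following are equivalent:
\begin{enumerate}
\item $\varphi(x;b)$ does not Kim-fork.
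\item For every finite family $(I_j)_{j<l}$ of Morley sequences for $p$ which are mutually indiscernible over $M$, the set $\bigcup_{j<l}\varphi(x;I_j)$ is consistent.
\item For every such family, $\bigcup_{j<l}\varphi(x;I_j)$ does not Kim-fork.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\implies$(2) follows from Lemma~\ref{lem:exists} and Proposition~\ref{prop:many}, with $B=M$. (2)$\implies$(3) follows from Corollary~\ref{cor:witness}, since a conjugate of a Morley sequence for $p$ is again one. (3)$\implies$(1) is trivial.
\end{proof}

\subsection{The independence theorem}

Theorem~\ref{thm:arrays} contains the chain condition for coheir sequences. This provides many more accepting types.

\begin{lem}\label{lem:weak}
Suppose $T$ is $\NATP$, $\sigma$ is a global type which does not Kim-fork, and $\varphi(x;b)\in\sigma$. Then $\sigma$ accepts $(\varphi,p)$ for every coheir $p\supseteq\tp(b/M)$.
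\end{lem}

\begin{proof}
Let $\psi(x;c)\in\sigma$. By left extension, there is a coheir extending $p\cup\tp(bc/M)$. Let $(b_i,c_i)_{i<\omega}$ be a Morley sequence for it. Theorem~\ref{thm:arrays}, applied to $\varphi(x;b)\wedge\psi(x;c)$, shows that $\psi(x;c_0)\wedge\varphi(x;b_1)$ does not Kim-fork. Since $c_0\equiv_M c$ and $b_1\models p|_{Mc_0}$, this is what we need.
\end{proof}

\begin{thm}\label{thm:formulas}
Suppose $T$ is $\NATP$ and $\varphi(x;b)\wedge\psi(x;c)$ does not Kim-fork. If $b'\equiv_M b$ and $c\ind^K_M b'$, then $\varphi(x;b')\wedge\psi(x;c)$ does not Kim-fork.
\end{thm}

\begin{proof}
Write $\theta(x;y,z)=\varphi(x;y)\wedge\psi(x;z)$. By Fact~\ref{fact:basic}(4), $b'$ is the first term of an $Mc$-indiscernible Morley sequence $I$ for some coheir $p\supseteq\tp(b/M)$. Also fix a coheir $R\supseteq\tp(bc/M)$. Suppose for contradiction that $\theta(x;b',c)$ Kim-forks, and let $m\geq 1$ be given by Theorem~\ref{thm:ramsey}.

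For $1\leq n\leq\omega$, an \emph{$n$-configuration} is a sequence $(b_i,c_i,I_i)_{i<n}$ such that:
\begin{itemize}
\item $(b_i,c_i)_{i<n}$ is a Morley sequence for $R$ of length $n$;
\item each $I_i$ is a sequence of length $n$ with $c_iI_i\equiv_M c\,(I|_n)$.
\end{itemize}
Its \emph{trace} is the set $\{(b'',c_i):i<n,\ b''\in I_i\}$, which consists of conjugates of $(b',c)$.

For each finite $n$, the traces of the $n$-configurations form a Ramsey family for $(b',c)$. Indeed, suppose we are given an $r$-coloring of the trace of an $rn$-configuration. Inside each $I_i$, choose a subsequence of length $n$ on which the color of $(b'',c_i)$ is constant. Then choose $n$ indices $i$ for which these colors agree. The result is an $n$-configuration with monochromatic trace.

So for every finite $n$ there are $m$ many $n$-configurations whose traces refute $\theta$. By compactness, there are $\omega$-configurations
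\[
(b_{s,i},c_{s,i},I_{s,i})_{i<\omega}\qquad(s<m)
\]
whose traces refute $\theta$. Extraction over $M$ preserves these properties, so we may assume that the $m$ configurations are mutually indiscernible over $M$.

In particular, the sequences $(b_{s,i},c_{s,i})_{i<\omega}$ are mutually indiscernible Morley sequences for $R$. Since $\theta(x;b,c)$ does not Kim-fork, Theorem~\ref{thm:arrays} shows that
\[
\{\varphi(x;b_{s,0})\wedge\psi(x;c_{s,0}):s<m\}
\]
does not Kim-fork. Extend this set to a global type $\sigma$ which does not Kim-fork. By Lemma~\ref{lem:weak}, $\sigma$ accepts $(\varphi,p)$.

Let $B=M\cup\{c_{s,0}:s<m\}$. From the sequences $I_{s,0}$, extract sequences $I'_s$ which are mutually indiscernible over $B$. Each $I'_s$ is still a Morley sequence for $p$ over $M$. Since the traces refute $\theta$, the set
\[
\{\psi(x;c_{s,0}):s<m\}\cup\bigcup_{s<m}\varphi(x;I'_s)
\]
is inconsistent. But each $\psi(x;c_{s,0})$ belongs to $\sigma|_B$, so this contradicts Proposition~\ref{prop:many}.
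\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apart from the last hypothesis, the statement is symmetric in $b$ and $c$. So we may exchange the names of the tuples and assume that $c'\ind^K_M b'$. Applying an automorphism over $M$ to $abc$, we may also assume that $c=c'$. Let $r(x;y)=\tp(ab/M)$. Theorem~\ref{thm:formulas}, applied to finite parts of the two types, shows that $r(x;b')\cup\tp(a/Mc)$ does not Kim-fork. By extension, it has a realization $a'$ with $a'\ind^K_M b'c$.
\end{proof}

As the proof shows, the hypothesis $b'\ind^K_M c'$ may be replaced by $c'\ind^K_M b'$. We record how to iterate the theorem, in a form which will be used again in the next section.

\begin{defn}
A finite tuple $F$ of conjugates of $b$ is \emph{admissible} if, for every $a$ with $a\ind^K_M b$, there is $a'$ such that $a'\ind^K_M F$ and $a'b'\equiv_M ab$ for every entry $b'$ of $F$.
\end{defn}

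A single conjugate of $b$ is admissible.

\begin{lem}\label{lem:admissible}
Suppose $T$ is $\NATP$, $F$ is admissible, and $G$ is a conjugate of a subtuple of $F$. If $F\ind^K_M G$ or $G\ind^K_M F$, then $FG$ is admissible.
\end{lem}

\begin{proof}
Let $G_0$ be the subtuple of $F$ conjugate to $G$. Given $a\ind^K_M b$, choose $a'$ as in the definition of admissibility for $F$. Then $a'\ind^K_M G_0F$. By Theorem~\ref{thm:A}, there is $a''\ind^K_M GF$ with $a''G\equiv_M a'G_0$ and $a''F\equiv_M a'F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:admissible} and induction, every finite initial segment of $I$ is admissible. So if $r(x;y)=\tp(ab/M)$, then $\bigcup_{i<\omega}r(x;b_i)$ does not Kim-fork. Choose a realization $a''$ with $a''\ind^K_M I$, and extract from $I$ an $Ma''$-indiscernible sequence $I'$. Then $I'\equiv_M I$, and $a''$ realizes $r(x;b')$ for every $b'\in I'$.

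Any formula over $Ma''$ which holds of an increasing tuple from $I'$ also holds of some increasing tuple from $I$, and these two tuples are conjugate. Since Kim-forking is invariant under conjugation, it follows that $a''\ind^K_M I'$. Let $a'$ be the image of $a''$ under an automorphism over $M$ which takes $I'$ to $I$.
\end{proof}

Morley sequences for global $M$-invariant types satisfy the hypothesis of Theorem~\ref{thm:B}, by Fact~\ref{fact:basic}(3). Together with Fact~\ref{fact:hanson}, this answers~\cite[Question 6.8]{NKL}.

\begin{cor}
If $T$ satisfies New Kim's Lemma, then $\ind^K$ satisfies the chain condition over models.
\end{cor}

\section{Syntax}\label{sec:syntax}

Suppose New Kim's Lemma fails, as witnessed by a Kim-strict type $p$. Given a tree of parameters, Kim-strictness lets us find a whole Morley sequence of new parameters, each of which realizes $p$ over the tree. This is how Kruckman and Ramsey obtain the bizarre tree property. To obtain the comb tree property, we need a whole \emph{tree} of new parameters, each of which realizes $p$ over the old tree. Admissibility is exactly what provides this.

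\begin{proof}[Proof of Theorem~\ref{thm:C}]
One direction is Fact~\ref{fact:hanson}. For the other, suppose that $T$ is $\NCTP$, and hence $\NATP$, but that New Kim's Lemma fails. Then there are a model $M$, a formula $\varphi(x;b)$, some $k\geq2$, and global $M$-invariant types $p$ and $q$ extending $\tp(b/M)$ such that:
\begin{itemize}
\item $p$ is Kim-strict, and $\varphi$ is consistent along Morley sequences for $p$;
\item $\varphi$ is $k$-inconsistent along Morley sequences for $q$.
\end{itemize}

For each $n\geq1$, we build an admissible tuple $F_n=(b_\eta)_{\eta\in2^{<n}}$ of conjugates of $b$ such that:
\begin{enumerate}
\item each $b_\eta$ realizes $q$ over $M\cup\{b_\nu:\eta\vartriangleleft\nu\}$;
\item if $\eta^\frown\langle0\rangle\trianglelefteq\nu$, then $b_\nu$ realizes $p$ over $M\cup\{b_\xi:\eta^\frown\langle1\rangle\trianglelefteq\xi\}$.
\end{enumerate}
Both conditions are preserved under conjugation. Let $F_1$ consist of $b$ alone.

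Given $F_n$, let $b^*\models p|_{MF_n}$. Since $p$ is Kim-strict, $F_n\ind^K_M b^*$. Now use the admissibility of $F_n$, with a conjugate of $F_n$ itself in the role of $a$. We obtain $F'$ such that
\[
F'\ind^K_M F_n\qquad\text{and}\qquad F'b_\eta\equiv_M F_nb^*\quad\text{for all }\eta\in2^{<n}.
\]
Thus $F'$ is a conjugate of $F_n$, and by invariance every entry of $F_n$ realizes $p|_{MF'}$. To form $F_{n+1}$, place $F_n$ above $\langle0\rangle$, place $F'$ above $\langle1\rangle$, and place a realization of $q|_{MF_nF'}$ at the root. Conditions (1) and (2) hold. By Lemma~\ref{lem:admissible}, $F_nF'$ is admissible. The root is Kim-independent from $F_nF'$ by Fact~\ref{fact:basic}(3), so $F_{n+1}$ is admissible by Lemma~\ref{lem:admissible} again. This completes the construction.

By (1), each chain in $F_n$, read from the top down, begins a Morley sequence for $q$. So $\varphi$ is $k$-inconsistent along chains. Let $X\subseteq2^{<n}$ be a right-comb with at least two elements, and let $\eta$ be its meet. Exactly one $\nu\in X$ extends $\eta^\frown\langle0\rangle$, and the other elements form a right-comb above $\eta^\frown\langle1\rangle$. By (2), $b_\nu$ realizes $p$ over $M$ and the parameters indexed by the other elements. By induction on $|X|$, the parameters indexed by $X$, read from right to left, begin a Morley sequence for $p$. So $\varphi$ is consistent along right-combs. By compactness, $\varphi$ has $k$-$\CTP$, which is a contradiction.
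\end{proof}

This gives a positive answer to~\cite[Question 6.1]{NKL}. In view of~\cite[Theorem 1.8]{Hanson}, it also shows that New Kim's Lemma is equivalent to Kim's Lemma for the much more special class of bi-invariant types.

\section{Non-examples}\label{sec:examples}

Neither Theorem~\ref{thm:A} nor Theorem~\ref{thm:B} holds in arbitrary theories. Both of the following theories come from free amalgamation classes in finite relational languages, so they eliminate quantifiers.

\begin{exmp}
Let $T$ be the theory of the generic triangle-free graph, with edge relation $E$. Let $b\notin M$ be a vertex with no neighbors in $M$. Let $\sigma(x)$ be the global type of a new vertex which is adjacent to $b$ and to nothing else. An indiscernible sequence of vertices has no edges, so $\sigma$ does not divide over $M$. Being a complete global type, it does not fork over $M$ either.

Let $a\models\sigma|_{Mb}$. Then $a\ind^K_M b$ and $a\equiv_M b$. Apply the statement of Theorem~\ref{thm:A} with $c=c'=b$ and $b'=a$. It would give a common neighbor of the adjacent vertices $a$ and $b$. So the independence theorem fails.
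\end{exmp}

\begin{exmp}
Consider finite structures with two graph relations $E$ and $F$ and a $4$-ary relation $S$, subject to the following requirement. If $S(y_0,y_1,y_2,y_3)$ holds, then the $y_i$ are distinct, $F(y_0,y_1)$ holds, $F(y_1,y_2)$ fails, and the $y_i$ have no common $E$-neighbor. These structures form a free amalgamation class. Let $T$ be the theory of its Fra\"iss\'e limit, and let $b\notin M$ satisfy no relations with elements of $M$.

The relation $F$ is constant on pairs of distinct terms of an indiscernible sequence of elements, so no four terms satisfy $S$. As in the previous example, the global type of a new element which is $E$-adjacent to $b$, and satisfies no other relations, does not divide over $M$. Hence $E(x,b)$ does not Kim-fork.

Let $p(y)$ be the global type of a new element which is $F$-adjacent to every element outside of $M$ and satisfies no other relations. This is an $M$-invariant extension of $\tp(b/M)$. Let $(b_0,b_1)$ begin a Morley sequence for $p$. Let $q(y_0,y_1)$ be the global type of two new elements whose only relations are $F(y_0,y_1)$ and $S(y_0,y_1,d,d')$ for all distinct $d,d'\notin M$. This is an $M$-invariant extension of $\tp(b_0b_1/M)$. If $(b_2,b_3)\models q|_{Mb_0b_1}$, then $S(b_2,b_3,b_0,b_1)$ holds, so these four elements have no common $E$-neighbor. Thus $E(x,b_0)\wedge E(x,b_1)$ Kim-divides, and the chain condition fails.
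\end{exmp}

\section{Questions}\label{sec:questions}

The usual independence theorem characterizes $\NSOP_1$. We have not proved a converse to Theorem~\ref{thm:A}.

\begin{quest}
Is there a syntactic characterization of the theories in which $\ind^K$ satisfies the conclusion of Theorem~\ref{thm:A}?
\end{quest}

One more property is shared by Kim-independence in the two motivating classes, namely left transitivity. In $\NTP_2$ theories it is inherited from forking. In $\NSOP_1$ theories it follows from symmetry and the transitivity theorem of Kaplan and Ramsey~\cite{KRtrans}.

\begin{quest}
Suppose $T$ is $\NCTP$ and $M\preceq N$ are models. If $N\ind^K_M c$ and $a\ind^K_N c$, does it follow that $aN\ind^K_M c$?
\end{quest}

Hanson asks in~\cite{Hanson} whether $\CTP$ is always witnessed with $k=2$, and whether it is always witnessed by a formula in one free variable. By Theorem~\ref{thm:C}, these are now also questions about the failure of New Kim's Lemma.

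Finally, the results of Ben Yaacov and Chernikov hold over arbitrary extension bases. Our proof of Proposition~\ref{prop:one} uses left extension for coheirs, and so it needs the base to be a model.

\begin{quest}
Does Theorem~\ref{thm:A} hold over extension bases in $\NATP$ theories, with Lascar strong types in place of types and a suitable definition of Kim-forking?
\end{quest}

\end{document}
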